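\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem*{thmA}{Theorem~A}
\newtheorem*{corA}{Corollary~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\widehat{\mathbb{C}}}
\newcommand{\gB}{\mathscr B}
\newcommand{\gH}{\mathscr H}
\newcommand{\gM}{\mathscr M}
\newcommand{\gO}{\mathscr O}
\newcommand{\IN}{^{\textnormal{(i)}}}
\newcommand{\EX}{^{\textnormal{(e)}}}
\newcommand{\tn}[1]{\textnormal{(#1)}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
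\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RE}{Re}

\begin{document}

\begin{center}
{\LARGE\bf An elementary proof of quasianalyticity\\[1ex]
for monogenic functions}

\bigskip

{\small (Claude. Autonomous unpublished manuscript)}
\end{center}

\begin{abstract}
We give a short, self-contained proof of the quasianalyticity theorem of Marmi
and Sauzin for the function spaces of one-dimensional small divisor problems.
It uses no conformal representation, no Hardy space and no form of the theorem
of F.\ and M.~Riesz. The argument is that a non-zero holomorphic function
vanishing on a set of positive length of a rectifiable boundary would produce
an isometry of the plane which shortens that boundary.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Since the work of V.~Arnold and M.~Herman \cite{He}, Borel's monogenic functions
have served to describe how the solution of a small divisor problem depends on
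its multiplier~$q$. The standard example is the Siegel equation
\[
h(qz)=q\,G\bigl(h(z)\bigr),\qquad G(z)=z+O(z^2).
\]
Its solution is holomorphic in~$q$ on either side of the unit circle, while the
roots of unity obstruct analytic continuation from one side to the other.
S.~Marmi and D.~Sauzin \cite{MS2} showed that each side nevertheless determines
the other. Their main result, Theorem~A below, concerns two Jordan domains whose
rectifiable boundaries share a set of positive length.

The proof in \cite{MS2} moves the question to the unit disk by the Riemann
mapping theorem and then quotes three results: Carath\'eodory's extension
theorem, the theorem of F.\ and M.~Riesz on rectifiable curves, and boundary
uniqueness in the Hardy space~$H^1$ (see \cite{Ko}). The difficulty lies in the
second one, which requires showing that the derivative of the Riemann map is
in~$H^1$ and that the map is absolutely continuous on the circle. The recent
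extension \cite[Proposition~2.5]{FKT} follows the same path. A second classical
route, through uniform algebras, combines the Walsh--Lebesgue approximation
theorem with an abstract F.\ and M.~Riesz theorem, the absence of singular
measures orthogonal to the polynomials, and Jensen's inequality (see \cite{Ca}
and \cite[Chap.~II]{Ga}).

Of all these results we keep only the Walsh--Lebesgue theorem, and we include
its proof. The others are replaced by the following observation. Let
$f\not\equiv0$ be holomorphic inside a curve of length~$L$, continuous up to the
curve, and zero on a part of it of length~$\ell$. Imagine that $f$ has an $n$th
root for every~$n$. The modulus of this root tends to~$1$ inside, so its
primitives accumulate on an isometry. But they map the curve to curves whose
length tends to $L-\ell$. Hence $\ell=0$. Approximation supplies entire
functions which play the part of the roots, whether or not $f$ has zeros inside.

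Exponentials with a prescribed modulus on the boundary are an old tool, going
back to Fatou and the Riesz brothers, and they are used in the uniform algebra
approach as well. Our proof of the approximation theorem is a variant of
L.~Carleson's \cite{Ca}. What we have not met elsewhere is the passage to
primitives, which reduces boundary uniqueness to the definition of length.

Part~A contains the complete proof of Theorem~A and of its corollary for
monogenic functions. Part~B, which is not needed for Part~A, checks the
hypotheses for the three families of small divisor domains of \cite{MS2}.

\bigskip

\begin{center}
{\Large\bf Part A: The quasianalyticity theorem}
\end{center}

\section{Function spaces and quasianalyticity}

The terminology is that of \cite{MS2}. We write $\PP$ for the Riemann sphere and
$\gH^1$ for the one-dimensional Hausdorff outer measure on~$\C$, the
point~$\infty$ being given measure zero. If $K\subset\PP$ is compact and $B$ is
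a complex Banach space, $\gO(K,B)$ denotes the space of continuous maps $K\to B$
which are holomorphic in the interior~$\mathring K$.

\begin{Def}
A linear space of functions on a set $F\subset\PP$ is
\emph{$\gH^1$-quasianalytic relatively to~$F$} if none of its non-zero elements
vanishes on a subset of~$F$ of positive $\gH^1$-measure. It is
\emph{quasianalytic at~$q_0$} if none of its non-zero elements has zero
asymptotic expansion at~$q_0$.
\end{Def}

We use the second notion only at points where the functions are holomorphic.
The expansion is then the Taylor series (in $1/q$ if $q_0=\infty$).

Let $K_0\subset K_1\subset\cdots$ be compact subsets of~$\PP$ and let
$B_0\hookrightarrow B_1\hookrightarrow\cdots$ be complex Banach spaces with
continuous injections. The space $\gM\bigl((K_j),(B_j)\bigr)$ of \emph{monogenic
functions} consists of the functions on $\bigcup K_j$ whose restriction to
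each~$K_j$ is $B_j$-valued and of class~$\mathscr C^1$ in the complex sense of
Whitney. All we need is that these restrictions belong to $\gO(K_j,B_j)$.

\section{The result for $\gO(K,B)$ and for monogenic functions}

\begin{Def}
Let $\Ga\IN,\Ga\EX$ be rectifiable Jordan curves in~$\C$. Let $K\IN$ be the
closure of the bounded component of $\C\setminus\Ga\IN$, and $K\EX$ the closure
of the component of $\PP\setminus\Ga\EX$ containing~$\infty$. The curves form a
\emph{nested pair} if $\Ga\IN$ lies on or inside~$\Ga\EX$ and
$\gH^1(\Ga\IN\cap\Ga\EX)>0$. We then put $K(\Ga\IN,\Ga\EX)=K\IN\cup K\EX$.
\end{Def}

\begin{thmA}[Marmi--Sauzin]
For every nested pair, with $K=K(\Ga\IN,\Ga\EX)$, and every complex Banach
space~$B$, the space $\gO(K,B)$ is $\gH^1$-quasianalytic relatively to~$K$ and
quasianalytic at each point of~$\mathring K$.
\end{thmA}

\begin{corA}
If each $K_j$ comes from a nested pair, then $\gM\bigl((K_j),(B_j)\bigr)$ is
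$\gH^1$-quasianalytic relatively to $\bigcup K_j$ and quasianalytic at each
point of $\bigcup\mathring K_j$.
\end{corA}

In the next two lemmas, $\Ga\subset\C$ is a rectifiable Jordan curve, and $U$
and~$V$ are the bounded and the unbounded component of $\C\setminus\Ga$. By the
Jordan curve theorem, both have boundary~$\Ga$.

\begin{lemma}[Walsh--Lebesgue \cite{Wa}]\label{lemWL}
Every real continuous function on~$\Ga$ is a uniform limit of real parts of
complex polynomials.
\end{lemma}

This is proved in Section~\ref{secWL}. The second lemma is the case of the
Riesz--Privalov uniqueness theorem that we need, and its proof is the main point
of this article.

\begin{lemma}\label{lemU}
If $f$ is continuous on~$\ov U$, holomorphic in~$U$ and not identically zero,
then $\gH^1\bigl(\{z\in\Ga\mid f(z)=0\}\bigr)=0$.
\end{lemma}

\begin{proof}
We may assume $|f|\le1$. Let $\ga\colon[0,L]\to\Ga$ be a parametrization by arc
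length and let $Z=\{t\mid f(\ga(t))=0\}$. As $\ga$ is $1$-Lipschitz, it is
enough to show that the Lebesgue measure $|Z|$ is zero.

\medskip\noindent{\bf (a)}
Lemma~\ref{lemWL}, applied to $\log\bigl(|f|^{1/n}+\frac1n\bigr)$, gives a
polynomial~$p_n$ such that the entire function $g_n=\ee^{p_n}$ satisfies
\begin{equation}\label{eqbd}
|f|^{1/n}\le|g_n|\le|f|^{1/n}+\tfrac2n\quad\text{on }\Ga.
\end{equation}
The maximum principle, applied to $f/g_n^{\,n}$ and to~$g_n$, yields
\begin{equation}\label{eqin}
|f|^{1/n}\le|g_n|\le1+\tfrac2n\quad\text{on }\ov U.
\end{equation}

\noindent{\bf (b)}
Let $G_n$ be the primitive of~$g_n$ which vanishes at~$\ga(0)$. Then
\begin{equation}\label{eqprim}
\bigl|G_n(\ga(t))-G_n(\ga(s))\bigr|\le\int_s^t|g_n(\ga(u))|\,\dd u,
\qquad 0\le s\le t\le L.
\end{equation}
In particular the functions $G_n\circ\ga$ are $3$-Lipschitz. By Ascoli's
theorem, a subsequence of $(G_n)$ converges uniformly on~$\Ga$, hence on~$\ov U$
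by the maximum principle. Its limit~$G$ is continuous on~$\ov U$ and holomorphic
in~$U$. By~\eqref{eqin}, $|G'|=\lim|g_n|=1$ on the non-empty open subset of~$U$
where $f\ne0$. So $G'$ is a constant~$c$ of modulus~$1$, and $G(z)=cz+G_*$ for
some $G_*\in\C$, first in~$U$ and then on~$\ov U$ by continuity.

\medskip\noindent{\bf (c)}
By~\eqref{eqbd}, $|g_n\circ\ga|$ tends boundedly to~$0$ on~$Z$ and to~$1$
elsewhere. Passing to the limit in~\eqref{eqprim} along the subsequence, we get
\[
|\ga(t)-\ga(s)|\le\bigl|[s,t]\setminus Z\bigr|.
\]
Summing over a subdivision of $[0,L]$, we see that every polygon inscribed
in~$\Ga$ has length at most $L-|Z|$. The supremum of these lengths is~$L$, so
$|Z|=0$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $f\in\gO(K,B)$, $f\not\equiv0$. We first show that its zero set is
$\gH^1$-null. Composing with a continuous linear form which does not annihilate
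all the values of~$f$, we may assume $B=\C$.

On each of the two pieces $K\IN$ and~$K\EX$, either $f\equiv0$ or the zeros
of~$f$ form an $\gH^1$-null set. Indeed, if $f\not\equiv0$ on a piece, its
interior zeros there are countable and its boundary zeros are covered by
Lemma~\ref{lemU}. For~$K\EX$, one applies the lemma in the variable $1/(q-q_1)$
with $q_1$ inside~$\Ga\EX$; this change of variable is bi-Lipschitz on~$\Ga\EX$.

The two pieces share the set $\Ga\IN\cap\Ga\EX$, which has positive measure. If
$f$ vanished identically on one of them, it would therefore do so on the other,
contrary to our assumption. So the zero set is null in both.

Finally, if the Taylor series of~$f$ at a point of~$\mathring K$ were zero, $f$
would vanish on a disk, and a disk is not $\gH^1$-null.
\end{proof}

\begin{proof}[Proof of Corollary~A]
A non-zero monogenic function is non-zero on~$K_j$ for all large~$j$. By
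Theorem~A, its zero set is a countable union of $\gH^1$-null sets, hence is
null. In particular it contains no disk, so the Taylor series of the function
at a point of $\bigcup\mathring K_j$ cannot be zero.
\end{proof}

\begin{rem}
The two curves may share an arc, in which case $\mathring K$ may contain points
of the curves. The proof applies to such points without change.
\end{rem}

\section{Proof of Lemma~\ref{lemWL}}\label{secWL}

We follow Carleson's scheme \cite{Ca}, truncating the logarithm so that the
convergence of potentials on~$\Ga$ need not be discussed. Call a finite real
measure~$\nu$ on~$\ov U$ \emph{orthogonal} if $\int\RE p\,\dd\nu=0$ for every
polynomial~$p$, and set
\[
P_\nu(z)=\int\log|z-w|\,\dd\nu(w).
\]
By the Hahn--Banach theorem, we must show that an orthogonal measure~$\mu$
carried by~$\Ga$ is zero. Since $\Delta P_\mu=2\pi\mu$ in the sense of
distributions and $\Ga$ has zero area, it suffices to prove that $P_\mu=0$
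in~$V$ and in~$U$.

\medskip\noindent{\bf (a)}
If $\nu$ is orthogonal, then $P_\nu=0$ in~$V$. This holds for large~$|z|$ by
expanding $\log(1-w/z)$ in powers of~$w$, and $P_\nu$ is harmonic in the
connected set~$V$.

\medskip\noindent{\bf (b)}
For $r>0$ and $x\in\C$, let
\[
\ell_r(x)=\log\max(r,|x|),\qquad
k_r(x)=\log\frac{|x|+r}{\bigl||x|-r\bigr|}\in[0,+\infty].
\]
Let $a\in\Ga$. Since $V$ is connected, unbounded and has $a$ on its boundary, it
contains a point~$v$ with $|v-a|=r$. For every~$w$, both $|v-w|$ and
$\max(r,|a-w|)$ lie between $\bigl||a-w|-r\bigr|$ and $|a-w|+r$, so their
logarithms differ by at most $k_r(a-w)$. As $P_\nu(v)=0$, every orthogonal~$\nu$
satisfies
\begin{equation}\label{eqtrunc}
\Bigl|\int\ell_r(a-w)\,\dd\nu(w)\Bigr|\le\int k_r(a-w)\,\dd|\nu|(w),
\qquad a\in\Ga.
\end{equation}

\noindent{\bf (c)}
Fix $z\in U$. We have $|\RE p(z)|\le\max_\Ga|\RE p|$ for every polynomial~$p$,
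so the Hahn--Banach theorem gives a finite real measure~$\la$ on~$\Ga$ such that
$\nu=\delta_z-\la$ is orthogonal. For $0<r<\dist(z,\Ga)$, the identity
$\delta_z=\nu+\la$ and Fubini's theorem for the continuous kernel~$\ell_r$ give
\[
P_\mu(z)=\int\Bigl(\int\ell_r(a-w)\,\dd\nu(w)\Bigr)\dd\mu(a)
+\int\Bigl(\int\ell_r(w-a)\,\dd\mu(a)\Bigr)\dd\la(w).
\]
Both outer integrals are over~$\Ga$, so \eqref{eqtrunc} applies to both inner
integrals:
\[
|P_\mu(z)|\le\iint k_r(a-w)\,\dd|\mu|(a)\,\dd\bigl(|\nu|+|\la|\bigr)(w).
\]
The right-hand side is integrable with respect to $\dd r/r$, because $k_r(0)=0$
and, for every $x\ne0$,
\[
\int_0^\infty k_r(x)\,\frac{\dd r}{r}
=\int_0^\infty\log\frac{1+t}{|1-t|}\,\frac{\dd t}{t}<\infty.
\]
The left-hand side does not depend on~$r$, and $\dd r/r$ has infinite mass
near~$0$. Hence $P_\mu(z)=0$. \qed

\bigskip

\begin{center}
{\Large\bf Part B: Application to small divisor domains}
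\end{center}

\section{Quasianalyticity on complex multiplier domains}

For irrational~$\al$, let $a_k$ be the partial quotients and $n_k/m_k$ the
convergents of its continued fraction, and let
$\gB(\al)=\sum_{k\ge0}(\log a_{k+1})/m_k$. Fix $\tau\in(0,1)$. The cohomological
equation, the Siegel problem and the conjugacy problem for circle maps lead
respectively to the sets
\begin{align*}
A_M^{\tn L}&=\{\al\in\R\setminus\Q\mid \log m_{k+1}\le Mm_k\text{ for all }k\ge0\},
&&M>\log3,\\
A_M^{\tn S}&=\{\al\in\R\setminus\Q\mid \gB(\al)\le M\},&&M>0,\\
A_M^{\tn C}&=\{\al\in\R\mid |\al-\tfrac nm|\ge M^{-1}m^{-2-\tau}
\text{ for all }\tfrac nm\in\Q\},&&M>2\zeta(1+\tau).
\end{align*}
For $\tn a=\tn L$, $\tn S$ or $\tn C$, the \emph{complex multiplier domain} is
\[
K_M^{\tn a}=\bigl\{\ee^{2\pi\I(x+\I y)}\mid x,y\in\R,\
|y|\ge\dist(x,A_M^{\tn a})\bigr\}\cup\{0,\infty\}.
\]

\begin{thmB}
Each space $\gO(K_M^{\tn a},B)$ is $\gH^1$-quasianalytic relatively to
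$K_M^{\tn a}$ and quasianalytic at its interior points. If $M_j\uparrow\infty$,
each space $\gM\bigl((K_{M_j}^{\tn a}),(B_j)\bigr)$ is $\gH^1$-quasianalytic
relatively to $\bigcup K_{M_j}^{\tn a}$ and quasianalytic at every $q\in\PP$
with $|q|\ne1$.
\end{thmB}

This is the quasianalyticity statement of \cite[Theorem~B]{MS2}. That theorem
also records that the solutions of the three problems belong to these spaces.
This is a separate regularity result, due to \cite{MS1}, \cite{CM} and \cite{He}
with a complement in \cite[\S6.3]{MS2}, and we do not reprove it.

\begin{lemma}\label{lemA}
Each set $A_M^{\tn a}$ is closed and has positive Lebesgue measure.
\end{lemma}

The proof is given in the Appendix.

\begin{proof}[Proof of Theorem~B]
As in \cite[Lemma~2]{MS2}, we use the $1$-periodic Lipschitz function
$d_M(x)=\dist(x,A_M^{\tn a})$. The curves $x\mapsto\ee^{2\pi(\I x\mp d_M(x))}$
are rectifiable Jordan curves, and by Lemma~\ref{lemA} they meet along a subset
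of the unit circle of positive measure. They form a nested pair which defines
$K_M^{\tn a}$, so Theorem~A and Corollary~A apply. The union of the sets
$A_{M_j}^{\tn a}$ contains every irrational with bounded partial quotients,
hence is dense. Thus $d_{M_j}\to0$ pointwise, and each $q$ with $|q|\ne1$ is
interior to some $K_{M_j}^{\tn a}$.
\end{proof}

\appendix
\section{Appendix: proof of Lemma~\ref{lemA}}

The facts on continued fractions used here are in \cite{Kh}. In particular,
$m_k\ge2^{(k-1)/2}$ and $m_{k+1}\le2a_{k+1}m_k$.

The set $A_M^{\tn C}$ is closed, and its complement in $\R/\Z$ has measure at
most $\sum_{m\ge1}2M^{-1}m^{-1-\tau}<1$.

The sets $A_M^{\tn L}$ and $A_M^{\tn S}$ are closed in $\R\setminus\Q$, where
each $a_k$ is locally constant. They do not accumulate at any reduced fraction
$n/m$. Indeed, if $\al$ belongs to one of them and $|\al-n/m|<1/(2m^2)$, then
$n/m$ is a convergent $n_k/m_k$ of~$\al$ and $m_{k+1}\le2m\,\ee^{Mm}$, whence
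$|\al-n/m|>1/(2m\,m_{k+1})\ge\ee^{-Mm}/(4m^2)$.

Since $\log(2m)\le m\log2$ for integers $m\ge1$, we have
$A_M^{\tn L}\supset A_{M-\log2}^{\tn S}$. It remains to show that
$|A_M^{\tn S}|>0$ for every $M>0$. The interval of $(0,1)$ on which
$a_1,\dots,a_\ell$ take given values is parametrized by
\[
\xi\in(0,1)\mapsto\frac{n_\ell+\xi n_{\ell-1}}{m_\ell+\xi m_{\ell-1}},
\qquad\text{with } a_{\ell+1}=\lfloor1/\xi\rfloor.
\]
The modulus of the derivative of this map varies by a factor at most~$4$, so
$a_{\ell+1}\ge2^\ell$ holds on a proportion at most $2^{2-\ell}$ of the
interval. Following \cite{MS2}, consider the interval where $a_1=\dots=a_k=1$,
with $k\ge4$. On a proportion at least $1-2^{3-k}>0$ of it, we have
$a_{\ell+1}<2^\ell$ for all $\ell\ge k$. There
$\gB\le\sum_{\ell\ge k}\ell\,2^{-(\ell-1)/2}$, which is at most~$M$ when $k$ is
large. \qed

\end{document}
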